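\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Polarization of Light and Chaos in a Nonlinear Gyrotropic Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optical activity of a nonlinear gyrotropic medium is often described by Kuhn's model, a pair of coupled anharmonic oscillators driven by the light wave. We prove that this model is chaotic in a strong field, and that at strong damping the polarization decides whether chaos occurs. The quartic potential is assumed convex, and the coupling need not be small. The first section gives algebraic non-degeneracy conditions. For all but finitely many shapes of the potential they exclude only finitely many directions of the field. In the second section we show that each passage of a linearly polarized field through zero excites the molecule, and we find the return map. In the third section we prove that the topological entropy per period is at least $\frac16\log F-C$ for all large field amplitudes $F$, both at weak and at arbitrarily strong damping. The fourth section shows that a strongly damped molecule in a strong elliptically polarized field has a single periodic response, which attracts every motion.
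\end{abstract}

\maketitle

\section*{Introduction}

In intense light the response of a chiral molecule is no longer proportional to the field, and the polarization of the transmitted wave can become multistable or irregular \cite{Zh,SZ}. Kuhn's molecule is a simple model of this behaviour. It consists of two elastically coupled charges that move in perpendicular directions. Let $q=(x,y)$ be their displacements, and measure time in units of the inverse light frequency $1/\Omega$. After a rescaling of $q$, the equations of motion are
\begin{equation}\label{eq}
\ddot q+\Gamma\dot q+Aq+\nabla W(q)=F(e\sin t+e'\cos t),
\end{equation}
$$W=\frac a4(x^4+y^4)+b(x^3y+xy^3)+\frac c2x^2y^2 .$$
Here $\Gamma$ is the damping rate divided by $\Omega$, and the symmetric matrix $A$ contains the natural frequency and the linear coupling. The force is \emph{elliptically polarized} if the vectors $e,e'$ are independent. Otherwise it is \emph{linearly polarized}, and we may take $e'=0$, $|e|=1$.

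In the coordinates $x_{1,2}=(x\pm y)/\sqrt2$ we have
$$W=\tfrac14(\beta_1x_1^4+2\gamma x_1^2x_2^2+\beta_2x_2^4),\qquad
\beta_{1,2}=\frac{a+c\pm4b}2,\qquad \gamma=\frac{3a-c}2 .$$
We assume that $W$ is positive and convex, that is,
\begin{equation}\label{conv}
\beta_1,\beta_2>0,\qquad 0\le\gamma\le3\sqrt{\beta_1\beta_2}.
\end{equation}
The Hessian of $W$ has determinant $3\gamma(\beta_1x_1^4+\beta_2x_2^4)+(9\beta_1\beta_2-3\gamma^2)x_1^2x_2^2$. It is positive definite for $q\ne0$ when all inequalities in \eqref{conv} are strict. We call the pair $\lambda_j=\gamma/\beta_j$ the \emph{shape} of the potential.

Ugulava, Chotorlishvili, Nickoladze and Mchedlishvili \cite{U} asked for which parameters this model is integrable and for which it is chaotic. They showed that the free molecule separates when $c=3a$, and they reported chaos numerically for one set of parameters. They also argued that for $c=3a$ the field does not produce chaos.

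More is known about a single Duffing oscillator. Its chaos at large forcing was found numerically by Ueda \cite{Ue}. Byatt-Smith \cite{BS} and Eilenberger and Schmidt \cite{ES} studied large forcing by asymptotic methods. We take from this work the picture of adiabatic motion interrupted by a kick twice per period. The proofs of chaos known to us for such driven oscillators concern one degree of freedom. They use shooting \cite{AH}, linked twist maps \cite{PPZ}, or topological criteria checked by computer \cite{CY,CLP}. For coupled resonators there are Melnikov-type results on the amplitude equations at weak drive and damping \cite{KTL}. We know of no proof of chaos for \eqref{eq}.

Our aim is to prove the following two statements.

\begin{theorem}\label{T1}
Let the force be linearly polarized, and let $W$ and $e$ satisfy \eqref{conv} and the non-degeneracy conditions \eqref{C1}, \eqref{C2} below. There are numbers $0<\Gamma_-\le\Gamma_+<\infty$, depending only on $W$ and $e$, with the following property. For every $\Gamma\in(0,\Gamma_-)\cup(\Gamma_+,\infty)$, every $A$ and all sufficiently large $F$, the time-$2\pi$ map of \eqref{eq} has a compact invariant set with dense periodic points and topological entropy
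$$h_{\rm top}\ge\tfrac16\log F-C,$$
where $C$ does not depend on $F$.

Apart from finitely many shapes $(\lambda_1,\lambda_2)$, every potential \eqref{conv} satisfies the non-degeneracy conditions for all but finitely many directions $e$. The case $c=3a$ is not exceptional.
\end{theorem}

\begin{theorem}\label{T2}
Let the force be elliptically polarized, and let the inequalities \eqref{conv} be strict. There is $\Gamma_*$ such that, for every $\Gamma>\Gamma_*$ and all sufficiently large $F$, all solutions of \eqref{eq} converge exponentially to one $2\pi$-periodic solution.
\end{theorem}

Thus no amount of damping protects the molecule from chaos in a strong linearly polarized field, while a fixed amount suffices in an elliptically polarized one. The range $\Gamma<\Gamma_-$ covers any given positive damping rate once the light frequency is high enough. Theorem \ref{T1} also shows that the conclusion of \cite{U} about the absence of chaos at $c=3a$ fails in strong fields.

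We do not compute $\Gamma_\pm$, and we leave open the interval between them. We do not claim that the chaotic set is an attractor. The numerical example of \cite{U} has $\beta_2<0$ and is not covered.

The first section treats the non-degeneracy conditions. The second derives the return map. Its main point is an integral identity which shows that the kick never vanishes. The kick is governed by an equation that we cannot solve, so in the third section we prove chaos using only its symplectic structure and its symmetry. The fourth section treats elliptic polarization.

\section{The condition of non-degeneracy of the Kuhn model}

Under \eqref{conv} the function $W$ is strictly convex, so there is exactly one point $p$ with $\nabla W(p)=e$. Put
$$U(\xi)=W(p+\xi)-W(p)-e\cdot\xi=U_2+U_3+U_4,$$
where $U_d$ is homogeneous of degree $d$. Choose orthonormal coordinates in which $U_2=\frac12(\nu_1^2\xi_1^2+\nu_2^2\xi_2^2)$. Our first condition is
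\begin{equation}\label{C1}
\nu_1,\nu_2>0,\qquad m_1\nu_1\ne m_2\nu_2\quad\text{for integers } m_j\ge1,\ m_1+m_2\le6 .
\end{equation}

The Birkhoff normal form of $\frac12|\eta|^2+U(\xi)$ then begins with $\nu\cdot J+\frac12J\cdot MJ$, where $J=(J_1,J_2)$ are the actions. Second-order averaging over the harmonic motion gives
$$\tfrac12J\cdot MJ=\langle U_4\rangle-\tfrac12\sum_l\bigl\langle\partial_lU_3\,(\partial_t^2+\nu_l^2)^{-1}\partial_lU_3\bigr\rangle .$$
In terms of the third and fourth derivatives $t_{jkl}$, $t_{jklm}$ of $U$ at $0$, this reads
\begin{align*}
M_{jj}&=\frac{t_{jjjj}}{8\nu_j^2}-\sum_l\frac{t_{jjl}^2(8\nu_j^2-3\nu_l^2)}{8\nu_j^2\nu_l^2(4\nu_j^2-\nu_l^2)},\\
M_{12}&=\frac1{4\nu_1\nu_2}\Bigl[t_{1122}-\sum_l\frac{t_{11l}t_{22l}}{\nu_l^2}-\frac{2t_{112}^2}{4\nu_1^2-\nu_2^2}-\frac{2t_{122}^2}{4\nu_2^2-\nu_1^2}\Bigr].
\end{align*}
Our second condition is
\begin{equation}\label{C2}
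\det M\ne0,\qquad M_{jj}\ne0,\qquad M_{12}^2\ne M_{jj}^2\qquad(j=1,2).
\end{equation}

Let us see how often these conditions fail. Form the product of the quantities $\nu_j^2$, $m_1^2\nu_1^2-m_2^2\nu_2^2$, $\det M$, $M_{jj}$ and $M_{12}^2-M_{jj}^2$. It is symmetric in the two modes, so it is a homogeneous rational function of $p$. Hence, if the conditions hold for one direction, they hold for all but finitely many.

If $\gamma=0$, that is $c=3a$, then $\nu_j^2=3\beta_jp_j^2$. Off the axes $M$ is diagonal with negative diagonal entries. So only finitely many directions are excluded.

If $\gamma>0$, we test the $x_1$-axis. The conditions are invariant under scaling of $W$ and $p$, so we take $\beta_1=1$, $p=(1,0)$. Then $\nu_1^2=3$, $\nu_2^2=\lambda_1$, and
$$M_{11}=-\frac7{12},\qquad M_{12}^2=\frac{\lambda_1(8\lambda_1-3)^2}{12(4\lambda_1-3)^2},\qquad
M_{22}=\frac3{4\lambda_2}-\frac{\lambda_1(8\lambda_1-9)}{6(4\lambda_1-3)} .$$
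The test fails only on finitely many lines $\lambda_1=\rm const$ and on the three curves $M_{22}=0$, $M_{11}M_{22}=M_{12}^2$, $M_{22}^2=M_{12}^2$.

Each of these curves has a rational parametrization $\lambda_1=\tau^2$, $1/\lambda_2=\phi(\tau)$, where $\phi(0)=0$ and $\phi$ has a pole with $\tau^2=3/4$. So each is irreducible, and its closure contains $(3/4,0)$ but not $(0,3/4)$. The test on the $x_2$-axis fails on the mirror images of these lines and curves under $\lambda_1\leftrightarrow\lambda_2$. The two collections therefore have no common component, and they meet in finitely many points. This proves the last part of Theorem \ref{T1}.

\section{The case of a strong field. Passage of the field through zero}

Let $e'=0$, and put $\varepsilon=F^{-1/4}$, $t=\varepsilon s$, $q=Y/\varepsilon$. From now on a prime denotes $d/ds$. Equation \eqref{eq} becomes
\begin{equation}\label{Y}
Y''+\varepsilon\Gamma Y'+\varepsilon^2AY+\nabla W(Y)=\sigma(s)e,\qquad \sigma=\varepsilon^{-1}\sin\varepsilon s .
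\end{equation}
Half a period is the interval $0\le s\le\pi/\varepsilon$. For $\varepsilon=0$ we obtain the limit equation
\begin{equation}\label{lim}
Y''+\nabla W(Y)=se .
\end{equation}
By the energy inequality, solutions of both equations exist for all $s$.

\subsection*{Motion between the zeros}
Put $r=\sigma^{1/3}$, $h=\sigma^{-1/6}$, $g=\exp(-\varepsilon\Gamma s/2)$, and
$$u=Y-rp=gh\,\xi,\qquad u'=gh^{-1}\eta .$$
Substitution shows that $(\xi,\eta)$ obeys Hamilton's equations with
\begin{equation}\label{H}
H=h^{-2}\bigl(\tfrac12|\eta|^2+U_2\bigr)+ghU_3+g^2h^4U_4+\kappa\,\xi\cdot\eta+\frac hg\,l\cdot\xi+\tfrac12\varepsilon^2h^2\xi\cdot A\xi ,
\end{equation}
where $\kappa=r'/(2r)+\varepsilon\Gamma/2$ and $l=(r''+\varepsilon\Gamma r'+\varepsilon^2rA)p$. We use the complex amplitudes
$$v_j=(\nu_j^{1/2}\xi_j-i\nu_j^{-1/2}\eta_j)/\sqrt2,$$
and we write $J(v)=(|v_1|^2,|v_2|^2)$.

We say that a function of $s$ has \emph{order} $n$ if, for every $j\ge0$, its $j$-th derivative is $O(h^{n+6j})$ uniformly for $0\le\varepsilon\le1$, $\sigma\ge1$. Since $\varepsilon\le1/\sigma=h^6$, the functions $h$, $g^{\pm1}$, $\varepsilon$, $\kappa$, $l$ have orders $1,0,6,6,10$. A term of \emph{type} $(d,m)$ is a homogeneous polynomial of degree $d$ whose coefficients have order $3d-8+8m$. The six terms of \eqref{H} have types
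$$(2,0),\quad(3,0),\quad(4,0),\quad(2,1),\quad(1,2),\quad(2,2).$$

We now carry out Birkhoff's normalization. Consider a monomial $v^k\bar v^{k'}$ of type $(d,m)$ and order $n\ge1$, with $k\ne k'$ and $d\le6$. By \eqref{C1}, $\nu\cdot(k-k')\ne0$. The monomial is removed, together with its conjugate, by the time-one map of a generator of order $n+2$. Up to sign, this generator is obtained by dividing by $ih^{-2}\nu\cdot(k-k')$. Its Poisson bracket with a term of type $(d',m')$ has type $(d+d'-2,m+m')$, and its $s$-derivative has type $(d,m+1)$. Apart from the bracket that cancels the monomial, all new terms have order greater than $n$.

We treat in this way all terms of order at most $12$, in increasing order, and we drop constants. These terms have degree at most $6$. Terms with $m\le1$ always have degree at least $2$, so a linear generator has order at least $13$. Only functions of the actions survive, and they have even degree. Type $(2,1)$ leaves nothing, because $\xi\cdot\eta$ has zero average. Type $(4,0)$ gives the matrix $M$ of Section 1. Types $(6,0)$ and $(4,1)$ have orders $10$ and $12$.

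Thus, on any fixed ball and for $\sigma$ large enough, a canonical change
\begin{equation}\label{change}
v=\zeta+O(h^3|\zeta|+h^{13})
\end{equation}
brings \eqref{H} to the form
\begin{equation}\label{NF}
h^{-2}\nu\cdot J+\tfrac12g^2h^4J\cdot MJ+Z(s,J)+R(s,\zeta),\qquad J=J(\zeta).
\end{equation}
Here $Z=O(h^{10})$ and $R=O(h^{13})$, together with all derivatives in $J$ and $\zeta$, uniformly in $\varepsilon$. The equations of motion are
\begin{equation}\label{zeta}
\zeta_j'=i\bigl(h^{-2}\nu_j+g^2h^4(MJ)_j+\partial Z/\partial J_j\bigr)\zeta_j+O(h^{13}).
\end{equation}

\subsection*{Amplitudes of the limit equation}
To apply \eqref{NF} to an arbitrary solution of \eqref{lim}, we must show that $v$ stays bounded as $s\to+\infty$. Now $r=s^{1/3}$. Put
$$B=r^4U(u/r)=B_2+B_3+B_4,\qquad V=u\cdot\nabla_uB,\qquad E=\tfrac12|u'|^2+B ,$$
where $B_d$ has degree $d$ in $u$. Convexity gives $V\ge B$. Convexity, \eqref{C1} and quartic growth give $r^2|u|^2\le CB$.

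We have $u''=-\nabla_uB-r''p$ and $\partial_sB=(4B-V)/(3s)$. The function
$$\mathcal E=E+\frac{u\cdot u'}{6s}=E\bigl(1+O(s^{-4/3})\bigr)$$
therefore satisfies
$$\mathcal E'=\frac1{3s}\Bigl(E+3B-\tfrac32V\Bigr)+O\bigl(s^{-5/3}(1+E)\bigr).$$
Since $3B-\frac32V\le\frac32E$, Gronwall's inequality gives $E=O(s^{5/6})$, and hence $|u|/r=O(s^{-1/4})$. It follows that
$$3B-\tfrac32V=-\tfrac32B_3-3B_4=O(s^{-1/4}E).$$
A second use of Gronwall's inequality gives $E=O(s^{1/3})$. As $|v|^2\le CE/r$, the amplitude $v$ is bounded.

Next we make the canonical substitution
$$\zeta_j=e^{i\Phi_j}w_j,\qquad \Phi_j=\tfrac34\nu_js^{4/3}+3s^{1/3}(MJ(w))_j ,$$
which removes the first two terms of \eqref{NF}. Each differentiation of $R$ in $w$ costs a factor $s^{1/3}$. So the derivatives of the new Hamiltonian up to third order are $O(s^{-5/3}+s\cdot s^{-13/6})=O(s^{-7/6})$, and the $C^2$ norm of the vector field is integrable in $s$. On any fixed ball, the flow from $s=T$ to $s=\infty$ is therefore a symplectic $C^2$ map, which tends to the identity in $C^2$ as $T\to\infty$.

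For an initial state $X=(Y,Y')(0)$ we put $\Psi(X)=\lim_{s\to\infty}w(s)$. Every solution stays in some ball, and the ball above was arbitrary. Hence $\Psi:\mathbb R^4\to\mathbb C^2$ is a canonical $C^2$ diffeomorphism. Moreover, uniformly for bounded $v(T)$ or bounded $X$,
\begin{equation}\label{asym}
v_j(T)=e^{i\Phi_j}\bigl(\Psi_j(X)+o(1)\bigr),\qquad T\to\infty,
\end{equation}
where $\Phi_j$ is a real continuous function of $X$, bounded in terms of $T$.

\subsection*{The passage always excites the molecule}
Equation \eqref{lim} is invariant under $(s,Y)\to(-s,-Y)$. On initial states this symmetry acts by $\iota(Y,Y')=(-Y,Y')$. We define the incoming amplitude and the scattering map by
$$\Psi_-(X)=\overline{\Psi(\iota X)},\qquad S=\Psi\circ\Psi_-^{-1}.$$
Both $\iota$ and complex conjugation reverse the symplectic form. So $S$ is a symplectic $C^2$ diffeomorphism of $\mathbb C^2$. It depends only on $W$ and $e$. Since $\iota$ is an involution,
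\begin{equation}\label{rev}
S(z)=w\quad\Longrightarrow\quad S(\bar w)=\bar z .
\end{equation}

Consider the solution with $\Psi(X)=0$. By \eqref{zeta} and \eqref{change} it has $v=O(s^{-7/6})$. Hence $Y=O(s^{1/3})$, $Y'=O(s^{-2/3})$ and $B=O(s^{-2})$. Euler's relation $e\cdot p=4W(p)$ gives
$$B=W(Y)-s\,e\cdot Y+\tfrac34s^{4/3}e\cdot p .$$
For $D=\frac12|Y'|^2+B$ we then find
$$D'=s^{1/3}e\cdot p-e\cdot Y,\qquad (Y\cdot Y')'=|Y'|^2-4W+s\,e\cdot Y=|Y'|^2-4B+3sD' .$$
Consequently $(Y\cdot Y'-3sD)'=-\frac12|Y'|^2-7B$. Both $Y\cdot Y'$ and $sD$ are $O(s^{-1/3})$. Integration yields an identity of Pohozaev's type \cite{P}:
\begin{equation}\label{poh}
Y(0)\cdot Y'(0)=\int_0^\infty\Bigl(\tfrac12|Y'|^2+7B\Bigr)ds>0 .
\end{equation}
Thus $Y(0)\ne0$ and $\iota X\ne X$. Since $S(0)=\Psi(\iota X)$, we conclude that
\begin{equation}\label{kick}
S(0)\ne0 .
\end{equation}
A molecule that approaches the zero of the field without vibrating always leaves it vibrating.

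\subsection*{The return map}
For equation \eqref{Y}, let $P$ send $(Y,Y')(0)$ to $-(Y,Y')(\pi/\varepsilon)$. Since $W$ is even, $P^2$ is the period map. Put
$$f=\Psi_-\circ P\circ\Psi_-^{-1},\qquad G(z)=J(S(z)),\qquad \rho=e^{-\pi\Gamma/2},$$
$$K=\int_0^{\pi/\varepsilon}g^2h^4\,ds=F^{1/12}\int_0^\pi\frac{e^{-\Gamma t}\,dt}{(\sin t)^{2/3}},\qquad
\varphi_j=\nu_j\int_0^{\pi/\varepsilon}h^{-2}ds .$$
Let $z=\Psi_-(X)$ range over a compact set, and put $w=S(z)$. We cut the half period at $T$ and at $\pi/\varepsilon-T$. In this subsection $\delta$ denotes continuous functions of $z$ that tend to zero uniformly when first $\varepsilon\to0$ and then $T\to\infty$.

On the first piece the solution tends to a solution of \eqref{lim}. By \eqref{asym}, $v_j(T)=e^{i\Phi_j}(w_j+\delta)$.

On the middle piece $\sigma\ge\frac2\pi\min(s,\pi/\varepsilon-s)$, so the integrals of $h^{10}$ and $h^{13}$ are $\delta$. By \eqref{zeta}, $\zeta$ stays in a fixed ball and $|\zeta_j|=|w_j|+\delta$. If $w_j$ is bounded away from zero, the argument of $\zeta_j$ increases by $\varphi_j+K((MJ(w))_j+\delta)$.

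On the last piece we reverse time. The function $Y(\pi/\varepsilon-s)$ solves \eqref{Y} with $-\Gamma$ in place of $\Gamma$, and its initial state is $\iota PX$. On $[0,T]$ it differs by $o(1)$ from the solution of \eqref{lim} with that initial state. The amplitude of the latter at $s=T$ is $\rho\,\overline{v(\pi/\varepsilon-T)}+\delta$. Applying \eqref{asym} again, we get
$$f_j(z)=\overline{\Psi_j(\iota PX)}=e^{i\tilde\Phi_j}\bigl(\rho\,v_j(\pi/\varepsilon-T)+\delta\bigr),$$
where $\tilde\Phi_j$ is continuous and bounded in terms of $T$.

We combine the three pieces and let $T\to\infty$ slowly as $F\to\infty$. Then, uniformly on compact sets,
\begin{equation}\label{mod}
|f_j(z)|=\rho|S_j(z)|+o(1).
\end{equation}
Uniformly on compact sets where $S_j\ne0$, we also have
\begin{equation}\label{arg}
\arg f_j(z)=\arg S_j(z)+\varphi_j+K\bigl((MG(z))_j+o(1)\bigr)\pmod{2\pi},
\end{equation}
where $o(1)$ is a continuous real function of $z$. So $f$ consists of a kick, a contraction and a strong twist. It is a two-mode analogue of Ikeda's map \cite{I}.

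\section{Linear polarization. Formation of chaos}

Our next task is to prove that $f$ has entropy at least $\log K-C$ on a compact invariant set with dense periodic points. Since the period map is conjugate to $f^2$, this gives Theorem \ref{T1}. We write $z_j=J_j^{1/2}e^{i\theta_j}$, and we denote by $T_J$ the torus with given actions $J_1,J_2>0$.

\subsection*{Construction of periodic orbits}
We use a topological form of the anti-integrable method of Aubry and Abramovici \cite{AA}. We seek orbits $z^k$, $k\in\mathbb Z/n$, that visit a fixed cyclic list of compact regions. Here $n$ is any multiple of the length of the list. Each region is parametrized continuously by a pair $(\chi,y)$. The variable $\chi$ ranges over a compact convex set. The variable $y\in[-1,1]^d$ takes the place of $d$ of the angles and is a continuous function of the point.

In each case below the equations $z^{k+1}=f(z^k)$ follow from a system
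\begin{equation}\label{scheme}
\chi_{k+1}=b_k(\chi_k,y_k),\qquad (\mathcal Ly)_k=\frac{2\pi m_k-c_k}K+r_k,\qquad m_k\in\mathbb Z^d .
\end{equation}
The second equation expresses the equality of the $d$ angles modulo $2\pi$, and the $c_k$ are constants. We shall check three properties:
\begin{enumerate}
\item $b_k$ maps continuously into the next convex set;
\item $\mathcal L$ is linear and $\|\mathcal L^{-1}\|\le\Lambda$ in the maximum norm, with $\Lambda$ independent of $n$ and $F$;
\item $r_k$ is a continuous function of $(z^{k-1},z^k,z^{k+1})$, and $|r_k|\le1/(2\Lambda)$.
\end{enumerate}

Given these properties, choose any $m_k$ with $|2\pi m_k-c_k|\le K/(2\Lambda)$. After we apply $\mathcal L^{-1}$, the right-hand sides of \eqref{scheme} define a continuous map of a compact convex set into itself. Brouwer's theorem gives a periodic orbit.

For each $k$ there are at least $(K/(2\pi\Lambda)-1)^d$ choices of $m_k$. By \eqref{scheme}, the integer vector $m_k$ is a uniformly continuous function of $(z^{k-1},z^k,z^{k+1})$. Hence orbits with different sequences $(m_k)$ are at some moment a fixed distance apart, and this distance does not depend on $n$. The closure of the union of all these orbits is compact and invariant, and on it
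\begin{equation}\label{ent}
h_{\rm top}(f)\ge d\log\bigl(K/(2\pi\Lambda)-1\bigr).
\end{equation}
It remains to find suitable regions.

\subsection*{Regular cycles}
We call $z$ \emph{regular} if all components of $z$ and $S(z)$ are nonzero and $\det\partial G/\partial\theta\ne0$ at $z$. The last condition means that $S(T_{J(z)})$ is transversal to $T_{G(z)}$ at $S(z)$. A \emph{regular cycle} is a cyclic list of regular points $a^k$ with $\rho^2G(a^k)=J(a^{k+1})$.

Suppose that such a cycle exists, and fix a small $\delta>0$. Near $a^k$ we take as coordinates
$$\chi=J,\quad |J-J(a^k)|\le2\delta,\qquad y=\bigl(\rho^2G(z)-J(a^{k+1})\bigr)/\delta,\quad |y|\le1 .$$
By \eqref{mod}, $J(f(z))=J(a^{k+1})+\delta y+o(1)$, which gives the first property. By \eqref{arg}, the equations for the angles have the form \eqref{scheme} with $(\mathcal Ly)_k=\rho^{-2}\delta My_k$ and $r_k=o(1)$. Since $\det M\ne0$, a regular cycle gives \eqref{ent} with $d=2$.

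Regular cycles can be obtained from compactness.

\begin{lemma}\label{cyc}
Let $\mathcal A$ be a nonempty compact set of positive actions. Suppose that, for every $J\in\mathcal A$, the torus $T_J$ contains a regular point and $\rho^2G(T_J)\subset\mathcal A$. Then there is a regular cycle.
\end{lemma}

\begin{proof}
For $J\in\mathcal A$ choose a regular point of $T_J$, and let $J^+$ be the value of $\rho^2G$ there. By the implicit function theorem, every nearby torus has a regular point with the same value $J^+$. Finitely many such neighbourhoods cover $\mathcal A$. Each of the corresponding values $J^+$ then has a successor among these finitely many values, so some of them form a cycle.
\end{proof}

By \eqref{kick} we may number the modes so that $\mu=|S_1(0)|>0$. Small tori without regular points are very special.

\begin{lemma}\label{deg}
If $J$ is small and $T_J$ has no regular point, then $G_2$ is a positive constant on $T_J$, and $S(T_J)$ is invariant under the rotations $w_2\to e^{i\tau}w_2$.
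\end{lemma}

\begin{proof}
Write $w_j=I_j^{1/2}e^{i\psi_j}$. The torus $\Sigma=S(T_J)$ is Lagrangian and close to $S(0)$, so $\psi_1$ is single-valued on it.

Suppose that $I_2$ is not constant on $\Sigma$. By Sard's theorem for $C^2$ functions on a surface, it takes a positive regular value. Choose a closed curve in that level set. Since $T_J$ has no regular point, along this curve $dI_1=k\,dI_2$ on $T\Sigma$ for some function $k$. The Lagrangian condition becomes $dI_2\wedge(k\,d\psi_1+d\psi_2)=0$. So the tangent vector of the curve is annihilated by $dI_1$, $dI_2$ and $k\,d\psi_1+d\psi_2$. It cannot also be annihilated by $d\psi_1$. Thus $\psi_1$ is strictly monotone along a closed curve, which is impossible.

Hence $I_2$ is constant on $\Sigma$. It is not zero, because the plane $w_2=0$ is symplectic. A Hamiltonian that is constant on a Lagrangian surface has its vector field tangent to that surface, and the flow of $I_2$ is the rotation of $w_2$.
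\end{proof}

In particular, if $S_2(0)\ne0$, then every small torus contains a regular point.

\subsection*{Strong damping}
Here $\rho$ is small. We first fix $\rho$ and then take $F$ large. There are three cases.

\emph{Case 1: $S_2(0)\ne0$.} The set $\mathcal A=\{|J-\rho^2G(0)|\le\rho^{5/2}\}$ satisfies Lemma \ref{cyc}, because $G=G(0)+O(\rho)$ on its tori.

\emph{Case 2: $S_2(0)=0$, and $dG_1(0)$ does not vanish on the $z_1$-plane.} On that plane $dG_1(0)$ is a positive multiple of $|z_1|\cos(\theta_1-\theta_*)$. We use one region, with $d=1$:
$$\chi=(J_1,z_2),\qquad |J_1-\rho^2\mu^2|\le\rho^{5/2},\qquad |z_2|\le\rho^{3/2},$$
$$y=\cos(\theta_1-\theta_*),\qquad 0\le\theta_1-\theta_*\le\pi .$$
On this region $G_1=\mu^2+C_1\rho y+o(\rho)$ with $C_1>0$, and $G_2=O(\rho^2)$. The first property follows from \eqref{mod}. Formula \eqref{arg} with $j=1$ gives \eqref{scheme} with $(\mathcal Ly)_k=C_1\rho M_{11}y_k$. The error $r_k$ is $o(\rho)$ plus a term that vanishes as $F\to\infty$. Since $M_{11}\ne0$, we obtain \eqref{ent}.

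\emph{Case 3: $S_2(0)=0$, and $dG_1(0)$ vanishes on the $z_1$-plane.} Now $dG_1(0)=\ell(z_2)$, and $\ell\ne0$ because $DS(0)$ is invertible. Let $L$ be the restriction of $dS_2(0)$ to the $z_1$-plane.

The map $L$ is invertible. Indeed, if $Lu=0$, then $DS(0)u$ is a real multiple of $iS(0)$. This vector is symplectically orthogonal to the hyperplane $d|w_1|^2=0$, which contains the image of the $z_1$-plane. So $u$ is symplectically orthogonal to the $z_1$-plane, and $u=0$.

Let $\mathcal A$ be given by $|J_1-\rho^2\mu^2|\le\rho^{5/2}$ and $\rho^4/C\le J_2\le C\rho^4$. On its tori Taylor's formula gives
\begin{equation}\label{tay}
G_1=\mu^2+\ell(z_2)+Q(z_1)+o(\rho^2),\qquad S_2=Lz_1+O(\rho^2),
\end{equation}
where $Q$ is a real quadratic form. If $C$ is large and $\rho$ is small, then $\rho^2G(T_J)\subset\mathcal A$ for $J\in\mathcal A$. So Lemma \ref{cyc} finishes the proof, unless $\mathcal A$ contains tori without regular points for arbitrarily small $\rho$.

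Suppose that it does, and apply Lemma \ref{deg} to these tori. Since $G_2$ is constant on them, letting $\rho\to0$ in \eqref{tay} gives $|Lu|=C_2|u|$ for all $u$, with $C_2>0$. Next, start from a point of $T_J$ where $G_1$ is largest, and rotate $w_2$ through a full turn. The point stays on $T_J$ and $G_1$ stays maximal. By the second formula of \eqref{tay}, $\theta_1$ takes all values. By the first, $Q\ge\max Q-o(\rho^2)$ on the whole circle $|z_1|^2=J_1$. Letting $\rho\to0$, we get $Q(u)=C_3|u|^2$.

These two properties of $L$ and $Q$ do not involve $\rho$, so we may use them for every small $\rho$. Write $\ell(z_2)=\|\ell\|\,|z_2|\cos(\theta_2-\theta_*)$. We take the region
$$|J_1-\rho^2\mu^2|\le\rho^{5/2},\qquad |J_2-C_2^2\mu^2\rho^4|\le\rho^{17/4},\qquad 0\le\theta_2-\theta_*\le\pi ,$$
with $y=\cos(\theta_2-\theta_*)$ and $\theta_1$ arbitrary. On it
$$G_1=\mu^2+C_3\mu^2\rho^2+C_4\rho^2y+o(\rho^2),\qquad G_2=C_2^2\mu^2\rho^2+O(\rho^{5/2}),$$
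with $C_4>0$. Also, $\arg S_2$ equals $\pm\theta_1$ plus a single-valued continuous function. By \eqref{mod}, the actions of $f(z)$ satisfy the same inequalities as those of $z$. By \eqref{arg}, the angles match if
\begin{align*}
\theta_1^{k+1}&=c'+KC_4\rho^2\bigl(M_{11}y_k+\epsilon_1(z^k)\bigr),\\
\theta_2^{k+1}+2\pi m_k&=\pm\theta_1^k+c''+KC_4\rho^2\bigl(M_{12}y_k+\epsilon_2(z^k)\bigr).
\end{align*}
Here $c',c''$ are constants. The functions $\epsilon_j$ are continuous, and as small as we wish for small $\rho$ and large $F$.

We take $\chi=(J_1,J_2,\theta_1)$, where $\theta_1$ is a real variable in a compact interval that contains all values of the first right-hand side. Substituting the first equation, at the index $k-1$, into the second, we obtain \eqref{scheme} with
$$(\mathcal Ly)_k=C_4\rho^2(M_{12}y_k\pm M_{11}y_{k-1}).$$
By \eqref{C2}, this operator is invertible, and we may take $1/\Lambda=C_4\rho^2\bigl||M_{12}|-|M_{11}|\bigr|$. So \eqref{ent} holds with $d=1$. This proves Theorem \ref{T1} for large $\Gamma$.

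\subsection*{Weak damping}
Here $\rho<1$ is close to $1$. Suppose first that there is a regular point $a^0$, and put $a^1=\overline{S(a^0)}$. By \eqref{rev}, the point $a^1$ is regular, $G(a^0)=J(a^1)$ and $G(a^1)=J(a^0)$. For $\rho$ near $1$, a small change of the angles of $a^0$ and $a^1$ turns them into a regular cycle.

Suppose now that there is no regular point at all. Then $S_2(0)=0$, and by Lemma \ref{deg} the function $G_2$ depends only on $J$ near the origin. Its Hamiltonian flow is $\theta\to\theta+\tau\,\partial G_2/\partial J$. This flow is conjugate to the rotation of $w_2$, so its least period is $2\pi$. Hence $\partial G_2/\partial J$ is a constant primitive integer vector. The function $G_2$ is nonnegative, and its zero set is a surface through the origin. It follows that $G_2=J_i$ near the origin, with $i=1$ or $i=2$. Let $j$ be the other index.

The map $S$ sends a small circle about $0$ in the $z_j$-plane to a small simple closed curve near $S_1(0)$ in the $w_1$-plane. Such a curve cannot lie in a circle $|w_1|=\rm const$. So there is a point $a^0\ne0$ in the $z_j$-plane with $\partial G_1/\partial\theta_j\ne0$. The point $a^1=\overline{S(a^0)}$ lies in the $z_1$-plane. By \eqref{rev}, we have $\partial G_j/\partial\theta_1\ne0$ at $a^1$, and $G_i=J_2$ near $a^1$. For $\rho$ near $1$ we rotate the two points slightly, so that
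$$\rho^2G_1(a^0)=J_1(a^1),\qquad \rho^2G_j(a^1)=J_j(a^0).$$

We now repeat the construction for regular cycles with $d=1$, using at each point only its nonzero mode. The other complex coordinate is included in $\chi$ and ranges over a disc of radius $\delta$. At each step its modulus is multiplied by $\rho<1$, up to $o(1)$, so the first property holds. The operator $\mathcal L$ multiplies alternately by $\rho^{-2}\delta M_{11}$ and $\rho^{-2}\delta M_{jj}$, and $r_k=O(\delta^2)+o(1)$. For small $\delta$ we obtain \eqref{ent}. This completes the proof of Theorem \ref{T1}.

When $c=3a$, identity \eqref{poh} applies to each of the two separated oscillators, so both components of $S(0)$ are nonzero. Then $d=2$, and the entropy per period is at least $\frac13\log F-C$.

\section{Elliptic polarization. Absence of chaos}

An elliptically polarized force never vanishes. Under the assumptions of Theorem \ref{T2}, the solution $p(t)$ of $\nabla W(p)=e\sin t+e'\cos t$ is therefore smooth, and the Hessian of $W$ is positive definite along it. Put $N=F^{1/3}$ and $q=N(p+u)$. Equation \eqref{eq} becomes
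$$\ddot u+\Gamma\dot u+Au+N^2\nabla_uB=l(t),\qquad l=-\ddot p-\Gamma\dot p-Ap,$$
where now $B=W(p+u)-W(p)-\nabla W(p)\cdot u$.

We take $\Gamma\ge1$. In this section constants $C$ depend on neither $\Gamma$ nor $N$, and constants $C_\Gamma$ do not depend on $N$. The function $B$ is comparable to $|u|^2+|u|^4$, so
$$|u|^2\le CB,\qquad|\partial_tB|\le CB,\qquad u\cdot\nabla_uB\ge B,\qquad |l|\le C\Gamma .$$
We use a modified energy of the kind familiar from convergence theorems for damped oscillators (see \cite{Lo}):
$$E=\tfrac12|\dot u|^2+N^2B,\qquad \mathcal E=E+\tfrac12\Gamma\,u\cdot\dot u .$$
Since $|u|\le C\sqrt E/N$, we have $E/2\le\mathcal E\le2E$ when $N$ is large compared with $\Gamma$. Differentiation gives
\begin{align*}
\dot{\mathcal E}&=-\tfrac12\Gamma|\dot u|^2+N^2\bigl(\partial_tB-\tfrac12\Gamma u\cdot\nabla_uB\bigr)-\tfrac12\Gamma^2u\cdot\dot u+(\dot u+\tfrac12\Gamma u)\cdot(l-Au)\\
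&\le-\tfrac12\Gamma|\dot u|^2-(\tfrac12\Gamma-C)N^2B+C_\Gamma E/N+C\Gamma\sqrt E .
\end{align*}
For $\Gamma\ge4C$ and $N$ large, it follows that
\begin{equation}\label{lyap}
\dot{\mathcal E}\le-\tfrac15\Gamma E+C\Gamma\sqrt E .
\end{equation}
So every solution eventually satisfies $E\le C$, and hence $|\dot u|\le C$ and $|u|\le C/N$.

The difference $v=u_1-u_2$ of two solutions obeys
$$\ddot v+\Gamma\dot v+Av+N^2\mathcal H(t)v=0,\qquad \mathcal H=\int_0^1D^2W(p+u_2+\tau v)\,d\tau .$$
By the bounds just obtained, $C^{-1}\le\mathcal H\le C$ and $|\dot{\mathcal H}|\le C$ for large $t$. We repeat the calculation with $B=\frac12v\cdot\mathcal Hv$ and $l=0$. If $\Gamma$ exceeds a constant $\Gamma_*$ and $N$ is large, we obtain \eqref{lyap} without its last term. So $v$ and $\dot v$ decay exponentially.

In particular this applies to the two solutions $q(t)$ and $q(t+2\pi)$. The states at the times $2\pi n$ thus form a Cauchy sequence, and their limit is a fixed point of the period map. Every solution converges exponentially to the corresponding periodic solution. This proves Theorem \ref{T2}.

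The condition $\gamma>0$ cannot be dropped. When $c=3a$ and $A$ has Kuhn's symmetry $x\leftrightarrow y$, the coordinates $x_1,x_2$ obey independent equations with sinusoidal forces. A shift of time in one of them turns elliptic polarization into linear polarization and conjugates the period maps, so Theorem \ref{T1} applies. Such a molecule is integrable when free, yet it remains chaotic in strong elliptically polarized fields.

\begin{thebibliography}{99}

\bibitem{Zh} N. I. Zheludev, Usp. Fiz. Nauk 157, 683 (1989).

\bibitem{SZ} Y. P. Svirko and N. I. Zheludev, Polarization of Light in Nonlinear Optics (Wiley, Chichester, 1998).

\bibitem{U} A. Ugulava, L. Chotorlishvili, K. Nickoladze and G. Mchedlishvili, Chaotic phenomenon in nonlinear gyrotropic medium, arXiv:nlin/0703010 (2007).

\bibitem{Ue} Y. Ueda, J. Stat. Phys. 20, 181 (1979).

\bibitem{BS} J. G. Byatt-Smith, Regular and chaotic solutions of Duffing's equation for large forcing, IMA J. Appl. Math. 37, 113 (1986).

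\bibitem{ES} G. Eilenberger and K. Schmidt, Poincar\'e maps of Duffing-type oscillators and their reduction to circle maps. I, J. Phys. A 25, 6335 (1992).

\bibitem{AH} S. Ai and S. Hastings, A shooting approach to layers and chaos for a forced Duffing equation, arXiv:math/0105043 (2001).

\bibitem{PPZ} A. Pascoletti, M. Pireddu and F. Zanolin, Multiple periodic solutions and complex dynamics for second order ODEs via linked twist maps, Electron. J. Qual. Theory Differ. Equ., Proc. 8th Coll. QTDE, No. 14 (2008).

\bibitem{CY} J. Cheng and X.-S. Yang, Variation of entropy in the Duffing system with the amplitude of the external force, arXiv:2512.19119 (2025).

\bibitem{CLP} M. J. Capi\'nski, S. Llavayol and A. Passeggi, Rotational chaos in the driven pendulum, arXiv:2611.29608 (2026).

\bibitem{KTL} E. Kenig, Y. A. Tsarin and R. Lifshitz, Homoclinic orbits and chaos in a pair of parametrically-driven coupled nonlinear resonators, arXiv:1007.3939 (2010).

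\bibitem{P} S. I. Pohozaev, Soviet Math. Dokl. 6, 1408 (1965).

\bibitem{I} K. Ikeda, Opt. Commun. 30, 257 (1979).

\bibitem{AA} S. Aubry and G. Abramovici, Physica D 43, 199 (1990).

\bibitem{Lo} W. S. Loud, Duke Math. J. 24, 63 (1957).

\end{thebibliography}
\end{document}
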